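# Split Kirwan surjectivity for Hamiltonian loop group spaces in equivariant complex cobordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Hamiltonian loop group space with proper moment map $\mu$. Bott, Tolman and Weitsman proved that restriction from $X$ to $\mu^{-1}(0)$ is surjective in rational equivariant cohomology. We prove that it is split surjective in genuine equivariant complex cobordism, for every compact Lie group, with no primes inverted and no regularity assumption. The same holds for finite-dimensional Hamiltonian manifolds. We deduce that every integral cohomology class of the symplectic quotient lifts to $X$. For connected groups we also split the Kirwan map in ordinary cohomology at singular levels, after inverting an integer determined by the action near the level set.

## 1. Introduction

Let $G$ be a compact Lie group with an invariant inner product on $\mathfrak g$. Throughout, $(X,\mu)$ is one of the following.

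* **(L)** A Hamiltonian $L_sG$-space, $s>1/2$, with proper moment map, as in [BTW].
* **(F)** A finite-dimensional Hamiltonian $G$-manifold with proper moment map.

Put $Z=\mu^{-1}(0)$. In case (L), let $M=X/\Omega_sG$ be the associated compact quasi-Hamiltonian manifold, with moment map $\Phi:M\to G$, so that $Z=\Phi^{-1}(e)$. In case (F), put $M=X$.

For $\xi\in\mathfrak g$, let $G_\xi$ be its centralizer, $T_\xi$ the closure of $\exp(\mathbb R\xi)$, and $X^\xi$ the fixed set of $T_\xi$. In case (L) we also regard $\xi$ as a constant connection on $\mathbb R/\mathbb Z$. Set
$$Z_\xi=X^\xi\cap\mu^{-1}(\xi).$$
We write $Y_{hG}=EG\times_GY$ for the Borel construction. The symbol $MU_G$ always denotes tom Dieck's genuine (homotopical) equivariant complex cobordism [tD], not the Borel theory.

### Previous results

* Kirwan [Ki] proved that $H_G^*(X;\mathbb Q)\to H_G^*(Z;\mathbb Q)$ is onto for compact $X$. Bott, Tolman and Weitsman [BTW, Theorem 2] proved this in case (L).
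* Harada and Landweber [HL] proved surjectivity in equivariant $K$-theory in finite dimensions. Harada and Selick [HS] proved it in case (L), for $s>3/2$.
* Pomerleano and Teleman [PT] treat connected $G$ and finite-dimensional $X$ for which $|\mu|^2$ has compact critical set. They prove surjectivity in the *Borel* versions of Morava $K$-theories and Landweber exact theories, including $MU$. If the stabilizers on $Z$ are *finite* with orders dividing $\ell$, they split the map $MU[1/\ell]\wedge (Z_{hG})_+\to MU[1/\ell]\wedge (X_{hG})_+$. Their statements do not concern genuine equivariant theories or loop groups.

### New results

**Theorem A.** *For every finite polyhedron $P$ with trivial action, the restriction*
$$MU_G^*(X\times P)\longrightarrow MU_G^*(Z\times P)$$
*is surjective and has an $MU^*$-linear section. More precisely, there is an isomorphism of graded $MU^*$-modules*
$$MU_G^*(X\times P)\cong\prod_\xi MU_{G_\xi}^{*-2d_\xi}(Z_\xi\times P)$$
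*under which restriction is the projection to the factor $\xi=0$. Here $\xi$ runs over representatives of the adjoint orbits with $Z_\xi\ne\emptyset$, and $d_\xi\ge0$ is an invariant locally constant integer function on $Z_\xi$, with $d_0=0$.*

For connected $G$ with maximal torus $T$, the *torsion index* $t(G)$ is the order of the cokernel of $H^{\dim G/T}(BT;\mathbb Z)\to H^{\dim G/T}(G/T;\mathbb Z)$. It equals $1$ for tori, $U(n)$, $SU(n)$ and $Sp(n)$.

**Theorem B.** *Let $q:Z_{hG}\to Z/G$ be the projection.*

1. *The $MU$-module map $MU\wedge (Z_{hG})_+\to MU\wedge(Z/G)_+$ induced by $q$ extends over $MU\wedge(X_{hG})_+$. Hence, for every abelian group $A$, the map $q^*:H^*(Z/G;A)\to H_G^*(Z;A)$ lifts to a homomorphism into $H_G^*(X;A)$.*
2. *Let $\ell\ge1$ satisfy one of the following conditions.*
   * (a) *The stabilizers of points of $Z$ are finite, with orders invertible in $\mathbb Z[1/\ell]$.*
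   * (b) *$G$ is connected, and $t(G)$ and the numbers $|\pi_0(T_m)|$, for all $m$ in some neighbourhood of $Z$ in $M$, are invertible in $\mathbb Z[1/\ell]$. Here $T_m$ is the stabilizer of $m$ in $T$.*

   *Then $MU[1/\ell]\wedge (Z_{hG})_+\to MU[1/\ell]\wedge(X_{hG})_+$ has an $MU$-linear retraction. Hence $E^*(X_{hG})\to E^*(Z_{hG})$ is split surjective for every $MU[1/\ell]$-module spectrum $E$. In particular,*
   $$H_G^*(X;\mathbb Z[1/\ell])\to H_G^*(Z;\mathbb Z[1/\ell])$$
   *is split surjective.*

So if $G$ acts freely on $Z$, the loop group Kirwan map is split surjective over $\mathbb Z$.

For connected $G$, an integer $\ell$ satisfying (b) always exists, however singular $Z$ is. Taking $E=H\mathbb Q$ recovers the theorem of [BTW]; the disconnected case follows by taking $\pi_0(G)$-invariants. Theorem A also implies the theorem of [HS]: by the equivariant Conner–Floyd isomorphism [Co], the image of $MU_G^*(Z)$ generates $K_G^*(Z)$ as a $K_G^*$-module.

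In the finite-dimensional setting of [PT], Theorem B(2a) is their theorem. To my knowledge Theorems A and B are new in case (L), and Theorems A and B(2b) are new even for compact $X$.

The main ingredient is a split form of the Atiyah–Bott lemma [AB, Proposition 13.4] for genuine cobordism.

**Theorem C.** *Let $K$ be a compact Lie group and $S\subset K$ a central circle. Let $B$ be a compact $K$-ENR on which $S$ acts trivially, and let $V\to B$ be a complex $K$-vector bundle with no nonzero $S$-fixed vector. Then multiplication by the Euler class $e(V)$ on $MU_K^*(B)$ has an $MU^*$-linear left inverse.*

Here a *$K$-ENR* is an equivariant retract of an open subset of a finite-dimensional representation. For $B$ a point, Schwede [Sc] proved that the Euler class is a non-zero-divisor when $V$ is the standard representation of a $U(n)$ factor twisted by a character of the other factor.

Our proof uses the method of removing the largest finite isotropy group of a circle action. This goes back to Ossa [O] and Hattori–Taniguchi [HT], and was used for abelian groups by Comezaña [Ma, Chapter XXVIII]. We apply it to manifolds carrying a relative Euler class, in a way that is compatible with stabilization by representations of an arbitrary $K$.

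**Example.** Inverting $\ell$ cannot be omitted from Theorem B(2). Let $p$ be prime, $G=SU(p)$, $M=G\times G$ and $\Phi(a,b)=e^{-2\pi i/p}aba^{-1}b^{-1}$. Then $Z$ is a single orbit with stabilizer $\mathbb Z/p$, so $H^1_G(Z;\mathbb F_p)\neq0$. But $X$ is an $\Omega_sG$-bundle over $M$, so it is simply connected and $H^1_G(X;\mathbb F_p)=0$. Theorem A applies to this example with no primes inverted.

## 2. Euler classes in equivariant cobordism

### 2.1. Standard facts

References for this subsection are [tD] and [Ma, Chapters XV and XXVIII]. Cohomology of a general $K$-space is defined through a $K$-CW approximation. We write $\mathbb DV$ and $\mathbb SV$ for disc and sphere bundles, and we smooth corners without comment.

The ring $K$-spectrum $MU_K$ restricts to $MU_H$ on each closed subgroup $H$. Complex $K$-bundles $V$ have natural multiplicative Thom classes $\tau_V$.

A $K$-manifold $N$ is *stably complex* if $TN\oplus\mathbb R^k$, with trivial action on $\mathbb R^k$, is given an invariant complex structure. If $N$ is compact, it has a fundamental class $[N]\in MU^K_{\dim N}(N,\partial N)$. These classes are compatible with boundaries, with restriction to codimension-zero submanifolds, and with Thom isomorphisms.

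A *cycle* of degree $n$ in a $K$-CW pair $(Y,A)$ consists of:

* a unitary representation $W$;
* a compact stably complex $K$-manifold $N$ of dimension $n+\dim_{\mathbb R}W$, with $\partial N=\partial_0N\cup\partial_1N$ divided into two invariant pieces along their common boundary;
* $K$-maps $s:(N,\partial_0N)\to(\mathbb DW,\mathbb SW)$ and $g:(N,\partial_1N)\to(Y,A)$.

It represents the class
$$g_*\big(s^*\tau_W\cap[N]\big)\in MU_n^K(Y,A).\tag{2.1}$$
*Bordism* of cycles means bordism of singular manifolds in the pair $(\mathbb DW,\mathbb SW)\times(Y,A)$. *Stabilization* replaces $(W,N,s)$ by $(W\oplus W',N\times\mathbb DW',s\times\mathrm{id})$.

We use the stabilization theorem of Bröcker and Hook [BH], in its complex form [Ma, Chapter XXVIII].

> **Stabilization theorem.** Formula (2.1) is an isomorphism from the group of cycles modulo bordism and stabilization onto $MU_n^K(Y,A)$.

### 2.2. Descent along a circle action

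Fix a central circle $S=U(1)\subset K$, and let $C\subset S$ be the subgroup of order $j$. Let $F$ be a compact $K$-manifold all of whose $S$-stabilizers equal $C$. Then $\pi:F\to\bar F=F/S$ is a principal $S/C$-bundle. So $F=\mathbb SL$ for a Hermitian $K$-line bundle $L\to\bar F$.

A complex $K$-bundle $V\to F$ splits as $\bigoplus_{a=0}^{j-1}V_a$, where $z\in C$ acts on $V_a$ by $z^a$. On $V_a$, define a second action of $S$ by
$$z*v=z^{-a}(z\cdot v).$$
This action commutes with $K$, is trivial on $C$, and covers the free action of $S/C$ on $F$. Its quotient $\bar V_a$ is a complex $K$-bundle over $\bar F$. Put $\bar V=\bigoplus_a\bar V_a$. This construction commutes with direct sums and pullbacks, and it has the following properties.

* There is a canonical $K$-isomorphism $\pi^*\bar V\cong V$.
* The subgroup $S\subset K$ acts on the fibres of $\bar V_a$ with weight $a$.
* An equivariant section $s$ of $V$ lies in $V_0$, and descends to an equivariant section $\bar s$ of $\bar V$.

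### 2.3. Splitting the isotropy filtration

Let $E_j$ be the universal $K$-CW complex for the family of closed subgroups $H$ with $|H\cap S|\le j$. Thus $E_j^H$ is contractible for these $H$ and empty for all others. A $K$-CW complex whose $S$-stabilizers have order at most $j$ has a $K$-map to $E_j$, unique up to homotopy. The same holds relative to a subcomplex.

Using mapping cylinders, arrange that $\emptyset=E_0\subset E_1\subset\cdots$. Let $E_\infty$ be the cone on the union, so that $E_\infty$ is $K$-contractible. For a $K$-CW complex $B$ with trivial $S$-action, put
$$h_n(i,j)=MU_n^K(B\times E_i,\,B\times E_j),\qquad j\le i\le\infty .$$

**Proposition 2.1.** *For $j\geq 1$, the boundary map $\partial:h_{n+1}(\infty,j)\to h_n(j,j-1)$ has an $MU_*$-linear section $\sigma$, natural in $B$.*

**Proof.** *Step 1: construction on cycles.* Represent $x\in h_n(j,j-1)$ by a cycle $(W,N,s,g)$. Write $g=(b,u)$, where
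$$b:N\to B,\qquad u:(N,\partial_1N)\to(E_j,E_{j-1}).$$
The $S$-stabilizers on $N$ have order at most $j$. Let $F=N^C$, where $|C|=j$. This is a compact $K$-submanifold, whose components may have different dimensions. All its $S$-stabilizers equal $C$, and those on $N\setminus F$ have order less than $j$. Moreover $F$ misses $\partial_1N$, so $|s|=1$ on $\partial F=F\cap\partial N$.

The $C$-fixed and $C$-moving parts of $(TN\oplus\mathbb R^k)|_F$ are complex subbundles. So $F$ is stably complex, and its normal bundle $\nu$ is complex with $\nu_0=0$.

Since $S$ is central, its generating vector field gives a $K$-isomorphism $TF\cong\pi^*T\bar F\oplus\mathbb R$. The descent of $TF\oplus\mathbb R^k$ is therefore $T\bar F\oplus\mathbb R^{k+1}$, which makes $\bar F$ stably complex. The bundle $\pi^*L$ is equivariantly trivial. Hence the boundary structure on $\mathbb SL\subset\mathbb DL$ is the given structure on $F$, for the appropriate sign of the generating vector field. We fix that sign.

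Over $\bar F$, form the fibre products
$$R=\mathbb DL\times_{\bar F}\mathbb D\bar\nu,\qquad R'=\mathbb SL\times_{\bar F}\mathbb D\bar\nu,\qquad R''=\mathbb DL\times_{\bar F}\mathbb S\bar\nu .$$
Then $R$ is a compact stably complex $K$-manifold of dimension $\dim N+1$, with
$$\partial R=R|_{\partial\bar F}\cup R'\cup R'' .$$
As stably complex $K$-manifolds, $(R',R'\cap R'')=(\mathbb D\nu,\mathbb S\nu)$.

The $S$-stabilizers on $R'$ have order at most $j$. Those on $R''$ have order at most $j-1$, because the weights of $\bar\nu$ lie in $\{1,\dots,j-1\}$. So there is a $K$-map, unique up to homotopy,
$$u_R:(R,\,R'\cup R'',\,R'')\to(E_\infty,E_j,E_{j-1}).$$

Since $S$ acts trivially on $B$, the map $b|_F$ descends to $\bar b:\bar F\to B$. Descend the bundle $F\times W$ and its section $s|_F$ to $(\bar W,\bar s)$. As $|\bar s|=1$ on $\partial\bar F$, we have a relative Euler class
$$e=\bar s^*\tau_{\bar W}\in MU_K^{\dim_{\mathbb R}W}(\bar F,\partial\bar F).$$
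Pull $e$ and $\bar b$ back to $R$. Then $e\cap[R]\in MU^K_{n+1}(R,R'\cup R'')$, and we define
$$\sigma(x)=(\bar b,u_R)_*\big(e\cap[R]\big)\in h_{n+1}(\infty,j).$$
Note that $e\cap[R]$ corresponds to $e\cap[\bar F]\in MU_*^K(\bar F)$ under the Thom isomorphism of $L\oplus\bar\nu$.

*Step 2: independence of the cycle.* The construction is additive under disjoint union.

Suppose the cycle is null-bordant through a manifold $N^+$, and apply the construction to $F^+=(N^+)^C$. Then $\bar F\subset\partial\bar F^+$. The data $L,\bar\nu,\bar W,\bar s,\bar b$ extend over $\bar F^+$, and $|\bar s|=1$ on the rest of $\partial\bar F^+$, because $E_{j-1}^C=\emptyset$. Thus $e\cap[\bar F]$ is the boundary of a class in $MU_*^K(\bar F^+,\bar F)$, and so it maps to zero in $MU_*^K(\bar F^+)$. By naturality of the Thom isomorphism, $\sigma$ vanishes on this cycle.

Next stabilize by $W'=W'_0\oplus W''$, where $W'_0=(W')^C$. This has the following effects.

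* The manifold $\bar F$ is replaced by the disc bundle of $\overline{W'_0}$.
* The bundle $L$ is replaced by its pullback, and $\bar\nu$ by the pullback of $\bar\nu\oplus\overline{W''}$.
* Hence $R$ is replaced by the disc bundle $\tilde R$ of $\overline{W'}$ over $R$.
* The class $e$ is replaced by $\tilde e=e\cdot\tau_{\overline{W'_0}}\cdot e(\overline{W''})$.

The class $\tilde e$ is obtained from $e\cdot\tau_{\overline{W'}}$ by forgetting the support condition in the $\overline{W''}$ direction. Capping $[\tilde R]$ with $\tau_{\overline{W'}}$ gives the fundamental class of the zero section. Therefore $\tilde e\cap[\tilde R]$ is the image of $e\cap[R]$ under $R\hookrightarrow\tilde R$, and $\sigma$ is unchanged.

By the stabilization theorem, $\sigma$ is a well-defined homomorphism. It is natural in $B$. It commutes with products by closed stably complex manifolds with trivial action, so it is $MU_*$-linear.

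*Step 3: $\partial\sigma(x)=x$.* The boundary map of the triple, followed by excision, sends $e\cap[R]$ to $e|_{R'}\cap[R']$. Let $r:\mathbb D\nu\to F$ be the projection. Since $\pi^*(\bar W,\bar s)=(F\times W,s|_F)$, we obtain
$$\partial\sigma(x)=(b\circ r,\,u_R)_*\big((s\circ r)^*\tau_W\cap[\mathbb D\nu]\big).\tag{2.2}$$

Now identify $\mathbb D\nu$ with an invariant tubular neighbourhood of $F$ that misses $\partial_1N$ and meets $\partial N$ in $\mathbb D\nu|_{\partial F}$. Let $N''$ be the closure of its complement. The $S$-stabilizers on $N''$ have order less than $j$. After a homotopy of maps of pairs, we may therefore assume $u(N'')\subset E_{j-1}$.

Then $g_*$ factors through $MU_n^K(N,N'')\cong MU_n^K(\mathbb D\nu,\mathbb S\nu)$, and
$$x=(b,u)_*\big(s^*\tau_W\cap[\mathbb D\nu]\big).$$
Radial contraction deforms $b$ to $b\circ r$ and $s$ to $s\circ r$, keeping $|s|=1$ over $\partial F$. The maps $u,u_R:(\mathbb D\nu,\mathbb S\nu)\to(E_j,E_{j-1})$ are homotopic by universality. So $x$ equals (2.2). ∎

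### 2.4. Proof of Theorem C

First let $B$ be any $K$-CW complex with trivial $S$-action. By Proposition 2.1, the sequences
$$0\to h_*(\infty,j-1)\to h_*(\infty,j)\to h_{*-1}(j,j-1)\to0$$
are split exact. So for every $j$, the map $MU_*^K(B)=h_*(\infty,0)\to h_*(\infty,j)$ has an $MU_*$-linear left inverse, natural in $B$.

Let $W$ be a unitary representation with $W^S=0$. Choose $j$ at least as large as the absolute values of its $S$-weights. There is then a $K$-map $(\mathbb DW,\mathbb SW)\to(E_\infty,E_j)$, and the map above factors as
$$MU_*^K(B)\to MU_*^K\big(B\times(\mathbb DW,\mathbb SW)\big)\to h_*(\infty,j).$$
Under the Thom isomorphism, the first arrow is multiplication by $e(W)$. Thus multiplication by $e(W)$ has a natural $MU_*$-linear left inverse on $MU_*^K(B)$. By naturality, it also has one on the reduced homology of a based complex with trivial $S$-action.

Now let $B$ be a compact $K$-ENR with trivial $S$-action. Embed it in a unitary representation $U$ of $K/S$. Equivariant Alexander duality [LMS, III.4] gives an isomorphism of $MU_K^*$-modules
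$$MU_K^q(B)\cong MU^K_{\dim_{\mathbb R}U-q}(U,U\setminus B).$$
The circle $S$ acts trivially on this pair. So multiplication by $e(W)$ on $MU_K^*(B)$ has an $MU^*$-linear left inverse $\rho$.

Finally, embed $V$ in a trivial bundle $B\times W$. Its image is orthogonal to $W^S$, so we may assume $W^S=0$. If $V'$ is the orthogonal complement of $V$, then $e(V')e(V)=e(W)$. The map $y\mapsto\rho(e(V')y)$ is the required left inverse. ∎

## 3. Morse theory

We need Kirwan's Morse theory at the level of $G$-homotopy types, and we prove the required statement directly.

Let $Y$ be a finite-dimensional $G$-manifold, $f:Y\to[0,\infty)$ a smooth invariant function, and $\psi:Y\to\mathfrak g$ a smooth equivariant map. Fix $b\in(0,\infty]$, and assume that $Y_{\le a}=f^{-1}[0,a]$ is compact for all $a<b$. In this section, $Z_\xi$ denotes the set of critical points of $f$ at which $\psi=\xi$. We assume the following.

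* **(M1)** We have $f\ge|\psi|^2$. If $y\in Z_\xi$, then $f(y)=|\xi|^2$ and $y\in Y^\xi$.
* **(M2)** For every $\eta\in\mathfrak g$, the function $\langle\psi,\eta\rangle$ is locally constant on $Y^\eta$.
* **(M3)** If $y\in Z_\xi$ and $w\in\ker d\psi_y$ lies in the null space of the Hessian of $f$, then $w$ is tangent to $Y^\xi$.
* **(M4)** For $|\xi|^2<b$, the set $Z_\xi$ is a $G_\xi$-ENR.

Condition (M2) is the defining property of Karshon's abstract moment maps [Ka].

**Proposition 3.1.**

1. *For each $a<b$, only finitely many adjoint orbits of elements $\xi$ have $|\xi|^2\le a$ and $Z_\xi\ne\emptyset$. Each such $Z_\xi$ has the $G_\xi$-homotopy type of a finite $G_\xi$-complex.*
2. *For small $\epsilon>0$, the inclusion $Z_0\subset Y_{\le\epsilon}$ is a $G$-homotopy equivalence.*
3. *Let $0<c<b$. For small $\epsilon>0$ there is a $G$-homotopy equivalence*
$$Y_{\le c+\epsilon}/Y_{\le c-\epsilon}\simeq\bigvee_{\xi}G_+\wedge_{G_\xi}\mathrm{Th}(V_\xi),$$
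*where $\xi$ runs over orbit representatives with $|\xi|^2=c$. Here $V_\xi\to Z_\xi$ is a complex $G_\xi$-bundle, and the inclusion of $Z_\xi$ corresponds to the zero section. Some central circle of $G_\xi$ fixes exactly the zero section of $V_\xi$.*

**Proof.** *Finiteness.* Let $T$ be a maximal torus. On the compact set $Y_{\le a}$, only finitely many Lie algebras $\mathfrak h=\mathfrak t_y$ of $T$-stabilizers occur. For each of them, only finitely many components of the fixed manifold $Y^{\mathfrak h}$ meet $Y_{\le a}$. By (M2), the orthogonal projection $\mathrm{pr}_{\mathfrak h}\psi$ is constant on each component.

If $y$ is critical and $\psi(y)\in\mathfrak t$, then $\psi(y)\in\mathfrak t_y$ by (M1). So $\psi(y)$ is one of these finitely many constants.

*Local form.* Fix $\xi$ with $Z_\xi\neq\emptyset$. Put $K=G_\xi$ and $c=|\xi|^2<b$; we allow $\xi=0$. Let $Y'$ be the preimage under $\psi$ of a small open ball about $\xi$ in $\mathfrak k$. This ball is a slice for the adjoint action. Hence $Y'$ is a $K$-submanifold and $G\times_KY'$ is open in $Y$.

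By (M2), the set
$$F=\{y\in (Y')^\xi:\langle\psi(y),\xi\rangle=c\}$$
is a union of components of $(Y')^\xi$. It is open in $Y^\xi$, because $\psi(Y^\xi)\subset\mathfrak k$. On $F$, (M1) gives
$$h:=f-c\ \ge\ |\psi|^2-c=|\psi-\xi|^2.\tag{3.1}$$
At a point of $F$, the covector $df$ is $T_\xi$-invariant, so it vanishes on the directions normal to $F$. Thus critical points of $h$ are critical points of $f$. With (3.1) and (M1), this shows that $h^{-1}(0)=Z_\xi$. It also follows from (3.1) that the small sublevel sets of $h$ are compact.

Let $\mathcal N$ be the normal bundle of $F$ in $Y'$, and let $y\in Z_\xi$. We claim that the Hessian of $f$ is nondegenerate on $\mathcal N_y$. Suppose $w\in\mathcal N_y$ is Hessian-orthogonal to $\mathcal N_y$. It is Hessian-orthogonal to $T_yF$ by $T_\xi$-invariance, and to $\mathfrak g\cdot y$ because $G\cdot y$ consists of critical points. So $w$ lies in the null space on $T_yY$.

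The map $d\psi:\mathcal N_y\to\mathfrak k$ is $T_\xi$-equivariant. Since $T_\xi$ acts trivially on $\mathfrak k$ and fixes no nonzero vector of $\mathcal N_y$, we have $d\psi(w)=0$. Now (M3) gives $w=0$, which proves the claim.

The equivariant Morse lemma with parameters, applied in the fibres of $\mathcal N$, gives an invariant splitting $\mathcal N=V_+\oplus V_-$ near $Z_\xi$ and tubular coordinates in which
$$f=c+p-q,\qquad p=h+|v_+|^2,\qquad q=|v_-|^2 .$$
Choose $\epsilon$ so small that $H=\{p\le\epsilon,\ q\le2\epsilon\}$ is compact in this chart and $c$ is the only critical value in $[c-\epsilon,c+\epsilon]$. Then $p$, as a function on $V_+$, has no critical value in $(0,\epsilon]$.

*The base of the handle.* Put $B_\delta=\{p\le\delta\}\subset V_+$ for $0<\delta\le\epsilon$. These compact $K$-manifolds form a neighbourhood basis of $Z_\xi$ in $V_+$. The inclusions between them are $K$-homotopy equivalences.

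By (M4), for small $\delta$ there is a $K$-retraction $B_\delta\to Z_\xi$. For smaller $\delta$, its composite with $Z_\xi\subset B_\epsilon$ is $K$-homotopic to the inclusion $B_\delta\subset B_\epsilon$, along short geodesics. Hence $Z_\xi\subset B_\epsilon$ has both a left and a right homotopy inverse, and is a $K$-homotopy equivalence. This completes (1). Taking $\xi=0$ gives (2).

*Attaching the handles.* Let $c>0$. Make the above construction, with disjoint charts, for each of the finitely many orbits at level $c$. Put
$$A=Y_{\le c-\epsilon}\cup\bigcup_\xi G\times_{G_\xi}H .$$
Near each $H$, take the horizontal lift of $-\nabla p$ for an invariant metric connection on $V_-$, and add the radial vector field of $V_-$. Along this field, $\dot p=-|\nabla p|^2$ and $\dot q=2q$. Extend it $G$-invariantly and patch it with $-\nabla f$. The resulting invariant flow strictly decreases $f$ away from critical points.

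The critical points at level $c$ are interior to $A$. By compactness, every trajectory in $Y_{\le c+\epsilon}$ therefore reaches $A$. Moreover, every point of $A$ moves immediately into the interior of $A$. This is clear when $f\le c-\epsilon$. At any other point of $H$ we have $q<p+\epsilon\le2\epsilon$, and $\dot p<0$ if $p=\epsilon$. It follows that the entrance time into $A$ is continuous, so $A$ is a $G$-deformation retract of $Y_{\le c+\epsilon}$.

Finally, $H\cap Y_{\le c-\epsilon}$ is the subset $\{q\ge p+\epsilon\}$ of $H$. Collapsing it gives the Thom space of $V_-$ over $B_\epsilon\simeq Z_\xi$. Put $V_\xi=V_-|_{Z_\xi}$.

The torus $T_\xi$ is central in $K$. It acts on $V_\xi$ with finitely many weights, all nonzero. Choose a circle $S\subset T_\xi$ on which they remain nonzero, and give $V_\xi$ the $K$-invariant complex structure for which the $S$-weights are positive. This proves (3). ∎

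**Corollary 3.2.** *Let $0<a<a'<b$ be regular values with exactly one critical value $c$ between them. Let $P$ be a finite polyhedron, and put $d_\xi=\operatorname{rank}_{\mathbb C}V_\xi$. There is a split exact sequence of $MU^*$-modules*
$$0\to\bigoplus_{\xi}MU_{G_\xi}^{*-2d_\xi}(Z_\xi\times P)\to MU_G^*(Y_{\le a'}\times P)\to MU_G^*(Y_{\le a}\times P)\to0,$$
*where $\xi$ runs over orbit representatives with $|\xi|^2=c$.*

**Proof.** By Proposition 3.1 and the Thom isomorphism, the left term is the relative cohomology of the pair. Compose its map to the middle term with restriction to $\bigoplus_\xi MU^*_{G_\xi}(Z_\xi\times P)$. The composite is multiplication by the classes $e(V_\xi)$, which has a left inverse by Theorem C. So the first map is split injective in every degree, and the long exact sequence breaks up as stated. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *Let $Q$ be a compact fibre of a Hamiltonian or quasi-Hamiltonian moment map on a finite-dimensional $G$-manifold, lying over a point $\zeta$. Let $K\subset G_\zeta$ be a closed subgroup and $A\subset K$ a closed normal subgroup. Then $Q^A$ is a $K$-ENR.*

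**Proof.** Let $m\in Q$ have stabilizer $H$. By the local normal form [BTW, Propositions 6.1 and 6.2], a neighbourhood of $G\cdot m$ is modelled on $G\times_H((\mathfrak h^\perp\cap\mathfrak g_\zeta)\times V)$. In the two cases, the moment map sends $[g,\gamma,v]$ to
$$\mathrm{Ad}_g(\zeta+\gamma+\phi(v))\qquad\text{or}\qquad \mathrm{Ad}_g\big(\zeta\exp(\gamma+\phi(v))\big),$$
where $\phi:V\to\mathfrak h$ is homogeneous quadratic.

Near $m$, the fibre $Q$ is thus given by $g\in G_\zeta$, $\gamma=0$ and $\phi(v)=0$. This is a cone in the $H$-equivariant chart $(\eta,\gamma,v)\mapsto[\exp\eta,\gamma,v]$, $\eta\in\mathfrak h^\perp$. Hence the fixed set in $Q$ of any closed subgroup of $G_\zeta$ is locally contractible, and so is an ENR.

Jaworowski's theorem [J] states that a compact invariant subset of a representation is a $K$-ENR if all its fixed sets under closed subgroups are ENRs. It applies to $Q^A$. ∎

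### 4.1. Hamiltonian manifolds

Let $(Y,\omega,\psi)$ be a finite-dimensional Hamiltonian $G$-manifold and let $f=|\psi|^2$. At a point $y$ with $\psi(y)=\xi$, we have $\frac12df=\iota(\xi_Y)\omega$. So $y$ is critical exactly when $y\in Y^\xi$, which gives (M1). The moment map equation gives (M2).

If $y$ is critical and $d\psi(w)=0$, the derivative of $\frac12df$ along $w$ is $\pm\iota(\xi\cdot w)\omega$, where $\xi\cdot w$ is the linearized action. This gives (M3). Lemma 4.1 gives (M4) in any range where the sublevel sets are compact.

### 4.2. Loop group spaces

We recall what we need from [AMM, Theorem 8.3] and [BTW, §2]. The space $X$ is the pullback along $\Phi:M\to G$ of the holonomy fibration $L_s\mathfrak g^*\to G$. The manifold $M$ has an invariant two-form $\omega$ satisfying
$$\iota(\eta_M)\omega=\tfrac12\langle\Phi^*(\theta^L+\theta^R),\eta\rangle,\qquad \ker\omega_m=\{\eta_M(m):\mathrm{Ad}_{\Phi(m)}\eta=-\eta\},$$
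where $\theta^L,\theta^R$ are the Maurer–Cartan forms.

Put $\alpha_\eta=\langle\eta,\Phi^*\theta^L\rangle$. The first identity becomes
$$\iota(\eta_M)\omega-\alpha_\eta=\tfrac12\langle\mathrm{Ad}_\Phi^{-1}\eta-\eta,\ \Phi^*\theta^L\rangle.\tag{4.1}$$
If $\mathrm{Ad}_{\Phi(m)}\eta=-\eta$, then $\theta^L(d\Phi(\eta_M(m)))=\pm2\eta$. So the second identity implies
$$\ker\omega_m\cap\ker d\Phi_m=0.\tag{4.2}$$

**Reduction to finite dimensions.** We use the approximations of [BTW, §§3–4]. Let $\mathcal P$ be the space of pairs $(\gamma,m)$, where $\gamma:[0,1]\to G$ is an $H^1$ path from $e$ to $\Phi(m)$. Define $\mathcal P^0$ in the same way using continuous paths. Holonomy and inclusion give $G$-maps
$$X\to\mathcal P^0\leftarrow\mathcal P,$$
both of which restrict to the identity on $Z$.

Both maps are weak $G$-equivalences. Indeed, let $H\subset G$ be closed. The $H$-fixed connections, based $H^1$ paths and based continuous paths are three contractible spaces fibring over the identity component of the centralizer of $H$. The maps between them are therefore weak equivalences on fibres. They remain so after pulling back to $M^H$. We may thus replace $X$ by $\mathcal P$.

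Let $r>0$ be smaller than the injectivity radius of $G$. Let $Y_n\subset G^{n-1}\times M$ be the open set of points $(g_1,\dots,g_{n-1},m)$ with $\operatorname{dist}(g_{i-1},g_i)<r$ for $1\le i\le n$, where $g_0=e$ and $g_n=\Phi(m)$. Define
$$\xi_i=n\log(g_{i-1}^{-1}g_i),\qquad f=\frac1n\sum_{i=1}^n|\xi_i|^2,\qquad\psi=\frac1n\sum_{i=1}^n\xi_i .$$
Broken geodesics embed $Y_n$ in $\mathcal P$, and $f$ is the restriction of the energy $\int|\dot\gamma|^2$.

For $a<nr^2$, the set $(Y_n)_{\le a}$ is compact, and it is a deformation retract of the energy sublevel set $\mathcal P_{\le a}$. The retraction replaces successively longer initial parts of the $n$ segments by minimal geodesics ([Mi, §16], [BTW, Lemma 4.2]). It is $G$-equivariant, fixes $m$, and does not increase energy.

**Lemma 4.2.** *The triple $(Y_n,f,\psi)$ satisfies (M1)–(M4) with $b=nr^2$. For $|\xi|^2<b$, its critical set $Z_\xi$ is $M^\xi\cap\Phi^{-1}(\exp\xi)\cong X^\xi\cap\mu^{-1}(\xi)$.*

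**Proof.** The first variation formula reads
$$\tfrac12df=\sum_{i=1}^{n-1}\langle\xi_i-\xi_{i+1},\,g_i^{-1}dg_i\rangle+\alpha_{\xi_n}.\tag{4.3}$$

(M1). The inequality is Cauchy–Schwarz. By (4.3), a point is critical exactly when all $\xi_i$ equal one element $\xi$ and $\alpha_\xi$ vanishes at $m$. Equality of the $\xi_i$ gives $g_i=\exp(i\xi/n)$, $\Phi(m)=\exp\xi$, $\psi=\xi$ and $f=|\xi|^2$.

When $\Phi(m)=\exp\xi$, equivariance gives $d\Phi(\xi_M(m))=0$, and (4.1) gives $\alpha_\xi=\iota(\xi_M)\omega$ at $m$. By (4.2), $\alpha_\xi$ then vanishes at $m$ if and only if $\xi_M(m)=0$. This proves (M1) and the description of $Z_\xi$.

(M2). For a point of $Y_n^\eta$, the broken geodesic $\gamma$ lies in $G_\eta$, and
$$\langle\psi,\eta\rangle=\int_\gamma\langle\eta,\theta^L\rangle .$$
The form $\langle\eta,\theta^L\rangle$ is closed on $G_\eta$, since $\eta\perp[\mathfrak g_\eta,\mathfrak g_\eta]$. By Stokes' theorem, $d\langle\psi,\eta\rangle=\alpha_\eta$ on $Y_n^\eta$. This vanishes by (4.1), since $m\in M^\eta$.

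(M3). Let $w$ be a null vector of the Hessian at a point of $Z_\xi$, with $d\psi(w)=0$. Being null means that the derivative of the one-form (4.3) along $w$ vanishes.

The first $n-1$ components show that the $d\xi_i(w)$ are all equal. Their average is $d\psi(w)=0$, so they all vanish. Since $g_i=\exp(\xi_1/n)\cdots\exp(\xi_i/n)$, we get $w=(0,\dots,0,v)$ with $d\Phi(v)=0$.

The last component now says that the derivative of $\alpha_\xi$ along $v$ is zero. The function $\mathrm{Ad}_\Phi^{-1}\xi-\xi$ vanishes at $m$, and so does its derivative along $v$. Differentiating (4.1) therefore gives $\iota(\xi\cdot v)\omega=0$. Also $d\Phi(\xi\cdot v)=\xi\cdot d\Phi(v)=0$. By (4.2), $\xi\cdot v=0$, so $w$ is tangent to $Y_n^\xi$.

(M4) follows from Lemma 4.1. ∎

### 4.3. Passing to the limit

In case (F), put $\mathcal P=X$, filtered by $|\mu|^2$. In both cases, Proposition 3.1 shows that the set of critical values $\{|\xi|^2:Z_\xi\ne\emptyset\}$ is closed and discrete. Choose regular values $0<a_0<a_1<\cdots\to\infty$, with no critical value in $(0,a_0]$ and at most one in each interval $(a_{i-1},a_i)$. Then $Z\subset\mathcal P_{\le a_0}$ is a $G$-homotopy equivalence.

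Apply Corollary 3.2, in case (L) to any $Y_n$ with $nr^2>a_i$. It shows that each map
$$MU_G^*(\mathcal P_{\le a_i}\times P)\to MU_G^*(\mathcal P_{\le a_{i-1}}\times P)$$
is split surjective, with the kernel stated there.

Every compact subset of $\mathcal P$ lies in some $\mathcal P_{\le a_i}$. So $\mathcal P$ is weakly $G$-equivalent to the mapping telescope of these sets. The transition maps are surjective, so the $\lim^1$ term in the Milnor sequence vanishes. Hence $MU_G^*(X\times P)$ is the inverse limit of a tower of split surjections. It is therefore the product of the first term, $MU_G^*(Z\times P)$, and all the kernels. This proves Theorem A. ∎

## 5. Proof of Theorem B

A *test map* on a based $G$-space $Y$ is a stable $G$-map $y:Y\to MU_G\wedge Q$, where $Q$ is a finite spectrum with trivial action. The Spanier–Whitehead dual of $Q$ has the form $\Sigma^{-k}P$, for a based finite polyhedron $P$. So a test map is the same as an element of $\widetilde{MU}{}^k_G(Y\wedge P)$. Reduced groups are natural summands of unreduced ones, so Theorem A gives:

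$$\text{Every test map on }Z_+\text{ extends, up to homotopy, to }X_+.\tag{5.1}$$

By Corollary 3.2, the same holds for an inclusion of regular sublevel sets in the setting of §3.

Tom Dieck's bundling map $MU_G\to F(EG_+,MU)$ is multiplicative and preserves Thom classes. It turns a test map $y$ into a stable map $EG_+\wedge_GY\to MU\wedge Q$. Put $\Lambda=MU[1/\ell]$ and $\Lambda[Y]=\Lambda\wedge(EG_+\wedge_GY)$. Extending linearly, we obtain a $\Lambda$-module map, natural in $Y$,
$$\hat y:\Lambda[Y]\to\Lambda\wedge Q.$$

### 5.1. Parts (1) and (2a)

By Proposition 3.1, $Z/G$ has the homotopy type of a finite complex. The projection and the unit of $MU_G$ define a test map $Z_+\to MU_G\wedge(Z/G)_+$. Extend it by (5.1) to a test map $y$ on $X_+$. With $\ell=1$, the map $\hat y$ is the extension required in (1). Applying $MU$-module maps into the Eilenberg–Mac Lane spectrum $HA$ gives the statement in cohomology.

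Under (a), the fibres of $q$ are classifying spaces of finite groups whose orders are invertible in $\mathbb Z[1/\ell]$. So $q$ is a $\mathbb Z[1/\ell]$-homology equivalence, and $\Lambda[Z_+]\to\Lambda\wedge(Z/G)_+$ is an equivalence. Composing $\hat y$ with its inverse gives the retraction.

### 5.2. Frames

Call a family of test maps $y_i$ on $Y$ a *frame* if
$$(\hat y_i):\Lambda[Y]\to\prod_i\Lambda\wedge Q_i$$
is an equivalence.

**Lemma 5.1.** *Let $Y_-\subset Y_+$ be a cofibration of based $G$-spaces such that all test maps on $Y_-$ extend to $Y_+$. If $Y_-$ and $Y_+/Y_-$ have frames, so does $Y_+$.*

**Proof.** Extend the frame of $Y_-$ to $Y_+$. The extended family gives a retraction of $\Lambda[Y_-]\to\Lambda[Y_+]$. This retraction and the quotient map form an equivalence $\Lambda[Y_+]\to\Lambda[Y_-]\times\Lambda[Y_+/Y_-]$. So the extended family, together with the pullback of the frame of $Y_+/Y_-$, is a frame. ∎

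**Lemma 5.2.** *Let $D$ be a compact $T$-ENR such that $D/T$ has the homotopy type of a finite complex. Suppose that all stabilizers $T_m$, $m\in D$, have the same identity component $H$, and that each $|\pi_0(T_m)|$ is invertible in $\mathbb Z[1/\ell]$. Then $G_+\wedge_T\mathrm{Th}(V)$ has a frame for every complex $T$-bundle $V\to D$.*

**Proof.** We may assume that $V$ has constant rank $d$. Write $T=H\times T'$. The torus $T'$ acts on $D$ with finite stabilizers isomorphic to $\pi_0(T_m)$. Hence
$$D_{hT}=BH\times D_{hT'}\to BH\times D/T$$
is a $\mathbb Z[1/\ell]$-homology equivalence.

Let $e_1,\dots,e_k\in MU_T^2$ be the Euler classes of a basis of characters of $H$, extended trivially over $T'$. The monomials $e^I$ give the standard equivalence $MU\wedge BH_+\simeq\prod_I\Sigma^{2|I|}MU$. The class $e^I\tau_V$ and the projection $D\to D/T$ define a stable $T$-map
$$\mathrm{Th}(V)\to MU_T\wedge\Sigma^{2d+2|I|}(D/T)_+ .$$
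By adjunction, this is a test map on $G_+\wedge_T\mathrm{Th}(V)$. By the Thom isomorphism and the two equivalences above, these test maps form a frame. ∎

**Lemma 5.3.** *Under hypothesis (b), the space $(Z\times G/T)_+$ has a frame.*

**Proof.** A small invariant neighbourhood $U$ of $Z$ in $M$ is a Hamiltonian $G$-manifold with moment map $\mu_0$, and $Z=\mu_0^{-1}(0)$. In case (F), take $\mu_0=\mu$. In case (L), take $\mu_0=\log\Phi$ [BTW, Proposition 6.3].

Shrinking $U$, and using Proposition 3.1, we may assume that:

* $\mu_0$ is a proper map to an open ball of radius $3\delta$ about $0$;
* the stabilizer condition in (b) holds on $U$;
* $|\mu_0|^2$ has no critical points outside $Z$.

For $m$ in the compact set $\{|\mu_0|\le2\delta\}$, consider the affine subspace
$$A_m=\mathrm{pr}_{\mathfrak t}\mu_0(m)+(\mathfrak t\cap\mathfrak t_m^\perp)\subset\mathfrak t .$$
As in the finiteness step of Proposition 3.1, only finitely many such subspaces occur. The orthogonal projections onto distinct affine subspaces are distinct affine maps. We can therefore choose an arbitrarily small regular element $\lambda\in\mathfrak t$ whose projections onto the distinct subspaces $A_m$ are pairwise distinct.

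Put $U'=\{|\mu_0-\lambda|\le\delta\}$. For small $\lambda$, this set contains $\{|\mu_0|\le\delta/2\}$, and $-\nabla|\mu_0|^2$ points strictly inward along its boundary. By this flow and Proposition 3.1(2), the inclusion $Z\subset U'$ is a $T$-homotopy equivalence. Also $\delta^2$ is a regular value of $|\mu_0-\lambda|^2$.

Now apply §4.1 to the Hamiltonian $G$-manifold
$$Y=U\times G\cdot(-\lambda)\cong G\times_TU,$$
with $b=4\delta^2$. We have
$$Y_{\le\delta^2}=G\times_TU'\simeq G\times_TZ\cong Z\times G/T .$$

A point $(m,-\lambda)$ is critical exactly when $\beta=\mu_0(m)-\lambda$ fixes both $m$ and $\lambda$. Since $\lambda$ is regular, this means $\beta\in\mathfrak t_m$. In that case $\mu_0(m)=\lambda+\beta$ is the orthogonal projection of $\lambda$ onto $A_m$. By the choice of $\lambda$, the element $\beta$ determines $A_m$, and hence determines $\mathfrak t_m$.

So the critical set in $Y_{\le\delta^2}$ is a finite disjoint union of sets $G\times_TD_\beta$, where
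$$D_\beta=U^\beta\cap\mu_0^{-1}(\lambda+\beta)$$
and $\mathfrak t_m$ is constant on each $D_\beta$. By Lemma 4.1, $D_\beta$ is a $T$-ENR. By Proposition 3.1(1), $D_\beta/T$ has the homotopy type of a finite complex.

Lemma 5.2 therefore applies to the zero level in $Y$, and to every Thom space in Proposition 3.1(3). Apply Lemma 5.1 at each of the finitely many critical values below $\delta^2$. This gives a frame on $(Y_{\le\delta^2})_+$. ∎

### 5.3. Part (2b)

Let $2d=\dim G/T$. The bundle $\pi:Z_{hT}\to Z_{hG}$ has complex fibre $G/T$. It therefore has a Gysin map
$$\pi^!:\Lambda[Z_+]\to\Sigma^{-2d}\Lambda[(Z\times G/T)_+].$$
We claim that $\pi^!$ has a left inverse.

Since $MU^*(BT)\to H^*(BT;\mathbb Z)$ is onto, there is a class $c\in MU^{2d}(BT)$ whose value on $[G/T]$ is $t(G)$. By the projection formula, $x\mapsto\pi_*(c\cap\pi^!x)$ is cap product with $\pi_!c\in MU^0(BG)$. This class restricts to $t(G)$ at a point, so it acts as multiplication by $t(G)$ on each quotient of the skeletal filtration of $Z_{hG}$. As $t(G)$ is invertible in $\Lambda$, the composite is a self-equivalence of $\Lambda[Z_+]$. This proves the claim.

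Let $(y_i)$ be the frame from Lemma 5.3. Slant product with the fundamental class $[G/T]\in MU^G_{2d}(G/T)$ turns $y_i$ into a test map
$$z_i:Z_+\to MU_G\wedge\Sigma^{-2d}Q_i .$$
The bundling map preserves Thom classes, and hence Gysin maps, so $\hat z_i=\hat y_i\circ\pi^!$. Therefore
$$(\hat z_i):\Lambda[Z_+]\to\prod_i\Lambda\wedge\Sigma^{-2d}Q_i$$
has a $\Lambda$-linear left inverse $\rho$.

By (5.1), each $z_i$ extends to a test map $x_i$ on $X_+$. Then $\rho\circ(\hat x_i):\Lambda[X_+]\to\Lambda[Z_+]$ is the required retraction. Applying $\Lambda$-module maps into $E$ gives a section of $E^*(X_{hG})\to E^*(Z_{hG})$. This proves Theorem B. ∎
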